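\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Proposition}
\newtheorem*{problem}{PROBLEM}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\title{\textbf{RANDOM SUBGROUPS OF THE FINITARY SYMMETRIC AND CLASSICAL GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{ABSTRACT}}

We extend Vershik's description of the adjoint-invariant (AD) measures and
totally nonfree (TNF) actions of the infinite symmetric group $S_\N$ to all
finitary classical groups over finite fields, in every characteristic. This
completes the classification of invariant random subgroups for all countable
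simple locally finite finitary linear groups and for all increasing unions of
finite simple groups. For $S_\N$ itself we drop the finiteness of the measure,
and list all ergodic $\sigma$-finite AD-measures that are invariant under the
group of all permutations of $\N$.

\section{INTRODUCTION}

Our main result is the complete list of ergodic conjugation-invariant
probability measures on the lattice of subgroups of any countable simple locally
finite group of finitary linear transformations. (A transformation $g$ is
\emph{finitary} if $g-1$ has finite rank.) Such measures are called AD-measures,
or invariant random subgroups \cite{AGV}. They are the distributions of
stabilizers in measure-preserving actions, and they classify totally nonfree
actions up to isomorphism.

The first group of this class is the infinite alternating group. For $S_\N$ the
problem was solved by A.~M.~Vershik \cite{V}, with a correction by S.~Thomas
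\cite{T1}: a random subgroup lies between the Young subgroup of a Bernoulli
partition and its commutator subgroup. Vershik proposed to study similar groups,
among them $GL_\infty(\mathbb F_q)$, and also asked about $\sigma$-finite
measures. Recently N.~Atar and A.~Levit \cite{AL} settled the case of
$SL_\infty(\mathbb F_q)$ and $GL_\infty(\mathbb F_q)$, proving a conjecture of
Thomas. Their proof rests on Skudlarek's list of characters and on Vershik's
theorem. They leave open the unitary, orthogonal and symplectic groups, and point
out that the symplectic groups in characteristic two may be more delicate.

We treat all these groups at once (Theorem~\ref{classical}). The place of the
Bernoulli partition is taken by a \emph{Haar-random subspace $U$ of finite
codimension}, and a random subgroup lies between the finitary isometry group of
$U$ and its commutator subgroup. The symplectic groups in characteristic two do
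have a second series of measures, carried by orthogonal subgroups. The proof is
elementary. It uses neither a list of characters nor the classification of finite
simple groups, and it includes a short new proof of the theorem of \cite{AL}.

For $S_\N$ the same method needs invariance only under the permutations of a tail
of $\N$. This allows us to \emph{extend Vershik's theorem to infinite measures}
(Theorem~\ref{symmetric}); the Vershik--Thomas list is the case $k=0$ of ours.
Finally, using J.~I.~Hall's classification \cite{H} and known character bounds,
we show that no other countable simple locally finite finitary group, and no
other union of finite simple groups of Lie type, has a nontrivial ergodic
AD-measure (Theorem~\ref{simple}). Unions of alternating groups were treated by
Thomas and R.~Tucker-Drob \cite{TT}, so the problem is now solved for all
increasing unions of finite simple groups.

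The second section contains the definitions and the description of invariant
random subspaces. The third contains the lists, the proofs, and a formula for the
measure of the set of fixed points.

Several other papers are close to our subject. F.~Leinen and O.~Puglisi determined
the confined subgroups of periodic simple finitary groups \cite{LP1} and the
characters of the finitary isometry groups in odd characteristic \cite{LP2}.
Thomas \cite{T2} studied the topological version of our problem, in which the
symplectic groups of characteristic two are already exceptional. For the linear
groups, results of the kind of Lemmas~\ref{additive} and~\ref{haar} are in
\cite{GO,BGK,AL}. The absence of random subgroups for special linear groups over
infinite fields goes back to \cite{PT}. Producing elements of small support in a
random subgroup by taking commutators is a familiar device; compare T.~Zheng's
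double commutator lemma \cite{Z}.

\section{MAIN DEFINITIONS. RANDOM SUBSPACES}

\subsection{THE ADJOINT ACTION}

We keep the terminology of \cite{V}. A countable group $\Gamma$ acts by
conjugation on the compact space $L(\Gamma)$ of its subgroups. An
\emph{AD-measure} is an invariant Borel measure on $L(\Gamma)$; it is a
probability measure unless we call it $\sigma$-finite. It is \emph{ergodic} if
every invariant Borel set is null or conull, and \emph{continuous} if it has no
atoms. Let $N(H)$ be the normalizer of $H$ in $\Gamma$. An AD-measure is a
\emph{TNF measure} if $N(H)=H$ almost everywhere, and an \emph{RTNF measure} if
$N(N(H))=N(H)$ almost everywhere. An action is \emph{totally nonfree} if the map
sending a point to its stabilizer is injective mod~$0$. Such an action is
isomorphic to the adjoint action with a TNF measure.

\begin{problem}[\cite{V}]
For a given group, find all ergodic AD-measures, and decide which of them are
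continuous and which are TNF or RTNF.
\end{problem}

\subsection{THE FINITARY CLASSICAL GROUPS}

Let $K$ be a finite or infinite subfield of $\overline{\mathbb F}_p$, and let $V$
be a $K$-space of countably infinite dimension. Write $[V,g]=(g-1)V$ and
$[V,H]=\sum_{h\in H}[V,h]$. There are four types of spaces with a form:
\begin{itemize}
\item[(Sp)] $p$ is odd and $b$ is a nondegenerate alternating form;
\item[(U)] $b$ is a nondegenerate Hermitian form, linear in the first variable,
for a nontrivial involution $\lambda\mapsto\bar\lambda$ of $K$;
\item[(O)] $Q$ is a quadratic form and $b(x,y)=Q(x+y)-Q(x)-Q(y)$ is
nondegenerate;
\item[(O$'$)] $p=2$, $Q$ is a quadratic form, the radical $R$ of $b$ is a line,
and $Q|_R\ne0$.
\end{itemize}
Outside type O$'$ put $R=0$, and outside type U put $\bar\lambda=\lambda$. Put
$\eps=-1$ in type Sp and $\eps=1$ otherwise. Let $G$ be the group of finitary
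isometries of $V$. In type O$'$ the map $Q:R\to K$ is bijective, so every
symplectic transformation of $V/R$ lifts uniquely to an isometry of $V$. Thus
\emph{type O$'$ is the finitary symplectic group in characteristic two}. Since
$Q(x+r)=Q(x)+Q(r)$ for $r\in R$, in all types we have
\begin{equation}\label{rad}
[V,g]\cap R=0\qquad(g\in G).
\end{equation}

A vector $u\ne0$ is \emph{singular} if $b(u,u)=0$ (types Sp, U) or $Q(u)=0$
(types O, O$'$). Such a vector is not in $R$. A subspace is \emph{totally
singular} if the forms vanish on it. For singular $u$ and $z\in u^\perp$, the
\emph{Eichler transformation} $E(u,z,c)\in G$ is
\begin{equation}\label{eichler}
E(u,z,c)\,x=x+b(x,u)z-\eps\, b(x,z)u-c\,b(x,u)u .
\end{equation}
Here $c\in K$ is arbitrary in type Sp, satisfies $c+\bar c=b(z,z)$ in type U, and
equals $Q(z)$ in types O, O$'$. Such a $c$ always exists, and only such $c$ are
allowed below. Direct computation gives
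\begin{equation}\label{rel}
\begin{gathered}
E(u,z,c)E(u,z',c')=E\bigl(u,z+z',c+c'+\eps b(z',z)\bigr),\\
gE(u,z,c)g^{-1}=E(gu,gz,c),\qquad E(u,\lambda u,\lambda-\eps\bar\lambda)=e .
\end{gathered}
\end{equation}
If $w$ is singular and $T\subset w^\perp$ is totally singular, then
$t\mapsto E(t,w,0)=E(w,-\eps t,0)$ is a homomorphism $T\to G$.

For a subspace $W$, put $G(W)=\{g\in G:[V,g]\subset W\}$. Let $G^-(W)$ be the
subgroup generated by all $E(u,z,c)$ with $u,z\in W$, and put $G^-=G^-(V)$. The
group $G(W)$ fixes $W^\perp$ pointwise. This follows from (\ref{rad}) and the
identity $b((g-1)y,gx)=-b(y,(g-1)x)$. Call $W$ \emph{regular} if
$W\cap W^\perp\subset R$.

We use the following standard facts. They are obtained by taking unions from
Witt's theorem and the generation theorems for the finite classical groups
\cite[Chapters 7, 8, 10, 11]{Ta}.

\begin{itemize}
\item[(F1)] A regular subspace is the union of a chain of finite-dimensional
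regular subspaces. If $X$ is regular and finite-dimensional, then $V=X+X^\perp$,
the space $X^\perp$ is regular, and restriction identifies $G(X)$ with the
isometry group of $X$. An infinite-dimensional regular $W$ is again a space of
our list, with finitary isometry group $G(W)$. It has the same type as $V$,
except that it has type O when $V$ has type O$'$ and $R\not\subset W$.
\item[(F2)] The singular vectors span $V$ and form one $G^-$-orbit. If $X,Y$ are
finite-dimensional, then $X^\perp$ contains an infinite-dimensional totally
singular subspace, and it contains $sY$ for some $s\in G^-$.
\item[(F3)] The group $G^-$ is simple. It is the kernel of a surjective
homomorphism $\theta:G\to\Theta$, which is preserved by isomorphisms of spaces
with forms:
\end{itemize}
\begin{center}
\begin{tabular}{l|l|l}
type & $\theta$ & $\Theta$\\ \hline
Sp, O$'$ & trivial & $1$\\
U & determinant & $\{\lambda:\lambda\bar\lambda=1\}$\\
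O, $p$ odd & determinant, spinor norm & $\{\pm1\}\times K^\times/K^{\times2}$\\
O, $p=2$ & $(-1)^{\rk(g-1)}$ & $\{\pm1\}$
\end{tabular}
\end{center}

The fifth type is \emph{type L}. Here $V$ has a basis $e_1,e_2,\dots$, the space
$V_*$ is spanned by the coordinate functionals, $G=\bigcup GL_n(K)$,
$G^-=\bigcup SL_n(K)$, $\theta=\det$, $\Theta=K^\times$ and $R=0$. The sign
$\perp$ refers to the pairing of $V$ with $V_*$, and the two spaces play symmetric
roles. For $f(v)=0$ put $\tau(v,f)=1+v\otimes f$. Two spaces of countable
dimension in nondegenerate duality have dual bases. So if $W\subset V$ and
$W_*\subset V_*$ are infinite-dimensional and nondegenerately paired, then
$$G(W,W_*)=\{g\in G:[V,g]\subset W,\ [V_*,g]\subset W_*\}$$
is again a group of type L. Its subgroup $G^-(W,W_*)=\ker\det$ is generated by the
$\tau(v,f)$ with $v\in W$, $f\in W_*$.

\subsection{DENSE SUBGROUPS AND GRASSMANNIANS}

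\begin{definition}
An additive subgroup $A\subset V$ is dense if $A+X^\perp=V$ for every
finite-dimensional subspace $X$ of $V$ (of $V_*$ in type {\rm L}).
\end{definition}

If $A$ is dense, then $A^\perp=R$, because $x\perp A$ gives
$V=A+x^\perp=x^\perp$. In particular, dense subspaces are regular. In type L,
dense subspaces of $V$ and $V_*$ are nondegenerately paired.

\begin{lemma}\label{dense}
If $g\in G$ preserves a dense subgroup $A$, then $[V,g]\subset A$.
\end{lemma}

\begin{proof}
The element $g$ fixes pointwise some $X^\perp$ with $\dim X<\infty$. Hence
$(g-1)V=(g-1)(A+X^\perp)=(g-1)A\subset A$.
\end{proof}

Below, to \emph{average over a subspace} $T$ means to average over a chain of
finite additive subgroups exhausting $T$ and pass to the limit. The average of an
additive character is $1$ if it is trivial on $T$, and $0$ otherwise.

\begin{lemma}\label{additive}
Let $A$ be a random additive subgroup of $V$ with $G^-$-invariant distribution,
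and let $T_0$ be a fixed infinite-dimensional subspace. Then almost surely either
$A\subset R$, or $A$ has finite index, is dense, and satisfies $A+T_0=V$.
\end{lemma}

\begin{proof}
Let $\chi$ be a random character of the additive group $V$, with $G^-$-invariant
distribution, such that $\chi\ne1$ almost surely. We claim that
\begin{equation}\label{fourier}
\Ex\,\chi(v)=0\qquad(v\notin R).
\end{equation}
In type L all nonzero vectors lie in one orbit, so it suffices to average over
$V$.

In the other types, for an infinite-dimensional totally singular $T$, consider
the event $\mathcal O_T=\{\chi|_T=1\}$. Averaging over $T$ shows that
$\Prob(\mathcal O_T)$ is the common value of $\Ex\,\chi(u)$ on singular vectors
$u$. It does not depend on $T$, so $\mathcal O_T=\mathcal O_{T'}$ mod~$0$ whenever
$T'\subset T$. Apply this to the inclusions
$$T\supset T\cap w^\perp\subset(T\cap w^\perp)+Kw,$$
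where $w$ is singular. We find that $\chi(w)=1$ almost surely on $\mathcal O_T$.
The singular vectors generate the countable group $V$, so $\Prob(\mathcal O_T)=0$.

Now let $v\notin R$. Choose a singular $w$ with $b(v,w)\ne0$, and choose $T$
orthogonal to $v$ and $w$. Then $E(t,w,0)v=v-\eps b(v,w)t$, so $v+T$ lies in one
orbit. Thus $\Ex\,\chi(v)=\Ex\,\chi(v)\chi(t)$ for all $t\in T$, and averaging over
$T$ gives (\ref{fourier}).

In all types, averaging (\ref{fourier}) over a complement of $T_0\cap R$ in $T_0$
gives
\begin{equation}\label{nontriv}
\Prob(\chi|_{T_0}=1)=0 .
\end{equation}

The index of $A$ is an invariant with countably many values, so we may condition
on it. If it is infinite, choose $\chi$ by the Haar measure of the annihilator of
$A$, which is an infinite compact group. Then $\Prob(v\in A)=\Ex\,\chi(v)=0$ for
$v\notin R$, so $A\subset R$. If the index is finite and greater than one, choose
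$\chi$ uniformly among the nontrivial elements of the annihilator. By
(\ref{nontriv}), almost surely none of them is trivial on $T_0$. This means that
$A+T_0=V$. Density follows by applying this to the countably many subspaces
$X^\perp$.
\end{proof}

\begin{definition}[Grassmannians]
Let $K$ be finite. In the types with a form, $\U_d$ $(d\ge0)$ is the set of dense
subspaces of codimension $d$ containing $R$. In type {\rm O}$'$, in addition,
$\U'_d$ $(d\ge1)$ is the set of those not containing $R$. In type {\rm L},
$\U_{d,d_*}$ $(d,d_*\ge0)$ is the set of pairs of dense subspaces $U\subset V$,
$U_*\subset V_*$ of codimensions $d,d_*$. We call these sets Grassmannians.
\end{definition}

Each Grassmannian carries a $G$-invariant \emph{Haar measure}. It is the
distribution of $\ker F$, where $F$ is a Haar-random element of the compact group
$\operatorname{Hom}_K(V,K^d)$, conditioned on $F|_R=0$ for $\U_d$ and on
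$F|_R\ne0$ for $\U'_d$. Almost surely $F$ maps every $X^\perp$ onto $K^d$, so
$\ker F$ is dense of codimension $d$. In type L we take two independent maps, on
$V$ and on $V_*$.

\begin{lemma}\label{haar}
The Haar measure is the only $G^-$-invariant probability measure on a
Grassmannian.
\end{lemma}

\begin{proof}
Let $U$ have an invariant distribution. Choose $F=(f_1,\dots,f_d)$ uniformly among
the finitely many linear maps $V\to K^d$ with kernel $U$. Fix a nontrivial additive
character $\psi$ of $K$. The distribution of $F$ is invariant, and it is determined
by the Fourier coefficients
$$\varphi(v_1,\dots,v_d)=\Ex\,\psi\Bigl(\sum f_i(v_i)\Bigr).$$
If all $v_i$ lie in $R$, the coefficient is determined by the Grassmannian, since
$F|_R$ is either zero or uniform among the nonzero maps.

Otherwise choose a singular $w$ such that the numbers $\lambda_i=-\eps b(v_i,w)$
are not all zero. Choose an infinite-dimensional totally singular $T$ orthogonal
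to $w$ and to all $v_i$. The map $E(t,w,0)$ sends $v_i$ to $v_i+\lambda_it$. So,
with $f=\sum\lambda_if_i$,
$$\varphi(v_1,\dots,v_d)=\Ex\,\psi\Bigl(\sum f_i(v_i)\Bigr)\psi(f(t))
\qquad(t\in T).$$
The functional $f$ is nonzero and vanishes on $U$. By Lemma~\ref{additive}, almost
surely $U+T=V$, hence $f|_T\ne0$. Averaging over $T$ gives
$\varphi(v_1,\dots,v_d)=0$. Thus all coefficients are determined.

In type L, a joint Fourier coefficient of the two maps is indexed by vectors $v_i$
and functionals $\eta_j\in V_*$. Suppose that some $v_i\ne0$. Choose $\eta\in V_*$
not vanishing on it, and let $T$ be the common kernel of $\eta$ and all $\eta_j$.
For $t\in T$, the map $\tau(t,\eta)$ fixes all $\eta_j$ and sends each $v_i$ to
$v_i+\eta(v_i)t$. As before, the coefficient is zero. The case where some
$\eta_j\ne0$ is symmetric.
\end{proof}

\section{THE LISTS OF RANDOM SUBGROUPS}

\subsection{SIGNED SUBGROUPS AND THEIR DISTRIBUTIONS}

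\begin{definition}[The measures $\nu_{\U,D}$]
Let $\U$ be a Grassmannian. By {\rm(F1)} and {\rm(F3)}, the groups $G(U)$,
$U\in\U$, have homomorphisms $\theta$ onto one finite abelian group $\Theta_\U$,
with kernels $G^-(U)$. For a subgroup $D\subset\Theta_\U$ put
$$H_{U,D}=\{g\in G(U):\theta(g)\in D\}.$$
Let $\nu_{\U,D}$ be the image of the Haar measure under $U\mapsto H_{U,D}$.
\end{definition}

In type L, read $(U,U_*)$ for $U$. We have $\Theta_\U=\Theta$ with one exception:
for $\U=\U'_d$ the group $G(U)$ is orthogonal and $\Theta_\U=\{\pm1\}$.

We turn to the group $S_\N$ of finite permutations of $\N$. As in \cite{V},
$S^+(B)$ and $S^-(B)$ are the finitary symmetric and alternating groups of a set
$B$, and $S^\N$ is the group of all permutations of $\N$. Put
$[n]=\{1,\dots,n\}$ and $S_{>n}=S^+(\N\setminus[n])$. The parameters are:
\begin{itemize}
\item numbers $\alpha_0\ge0$ and $\alpha_1\ge\alpha_2\ge\dots\ge0$ with
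$\sum_{i\ge0}\alpha_i=1$; we put $I=\{i\ge1:\alpha_i>0\}$ and
$\Sigma=\bigoplus_{i\in I}\{\pm1\}$;
\item an integer $k\ge0$ and a subgroup $D\subset S_k\times\Sigma$; if
$\alpha_0>0$, we require that no point of $[k]$ be fixed by all of $D$.
\end{itemize}

\begin{definition}[The measures $m_{\alpha,k,D}$]
Take an injection $\iota:[k]\to\N$ and a function
$\xi:\N\setminus\iota[k]\to\{i\ge0:\alpha_i>0\}$. Put $B_i=\xi^{-1}(i)$. Let
$H(\iota,\xi)$ consist of all
$g\in S^+(\iota[k])\times\bigoplus_{i\in I}S^+(B_i)$ such that
$$\bigl(\iota^{-1}g\iota,\ (\operatorname{sgn}g|_{B_i})_{i\in I}\bigr)\in D.$$
Let $\mu_{\alpha,k}$ be the sum, over all $\iota$, of the Bernoulli measures with
distribution $\alpha$ on the functions $\xi$. Let $m_{\alpha,k,D}$ be its image
under $(\iota,\xi)\mapsto H(\iota,\xi)$.
\end{definition}

For $k=0$ these are the measures of \cite{T1}. The signed Young subgroups of
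\cite{V} arise when, in addition, $D$ is a sum of coordinate subgroups of $\Sigma$.

\subsection{STATEMENT OF THE MAIN RESULTS}

\begin{theorem}\label{classical}
Let $G$ be of any of the five types, and let $\Gamma$ be a group with
$G^-\subset\Gamma\subset G$.

{\rm1.} Let $K$ be finite. The ergodic AD-measures of $\Gamma$ are exactly
$\delta_{\{e\}}$ and the measures $\nu_{\U,D}$, where $D\subset\theta(\Gamma)$ for
$\U=\U_d$ or $\U_{d,d_*}$, and $D\subset\{\pm1\}$ for $\U=\U'_d$. They are
pairwise distinct. The measure $\nu_{\U,D}$ is continuous unless $\U=\U_0$ or
$\U_{0,0}$.

{\rm2.} Each $\nu_{\U,D}$ is RTNF, and the adjoint action with this measure is
totally nonfree. It is a TNF measure if and only if $D$ is the largest subgroup
allowed in part {\rm1}.

{\rm3.} If $K$ is infinite, the ergodic AD-measures of $\Gamma$ are the point
masses at $\{e\}$ and at the subgroups containing $G^-$.
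\end{theorem}

\begin{theorem}\label{symmetric}
{\rm1.} Each $m_{\alpha,k,D}$ is an ergodic $\sigma$-finite AD-measure of $S_\N$.
It is finite if and only if $k=0$, and continuous if and only if all
$\alpha_i<1$. It is TNF if and only if $\alpha_0=0$ and $D$ is self-normalizing in
$S_k\times\Sigma$.

{\rm2.} For an ergodic $\sigma$-finite AD-measure $m\ne0$ of $S_\N$, the following
are equivalent:
\begin{itemize}
\item[\rm(i)] $m$ is invariant under $S^\N$;
\item[\rm(ii)] for some $n$, there is an $S_{>n}$-invariant Borel set of finite
positive measure;
\item[\rm(iii)] $m$ is proportional to some $m_{\alpha,k,D}$.
\end{itemize}
These conditions hold if $m$ is finite and, more generally, if some open set has
finite positive measure.
\end{theorem}

Some condition on $m$ is needed, because the counting measure on the conjugacy
class of an arbitrary subgroup is an ergodic $\sigma$-finite AD-measure.

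\begin{theorem}\label{simple}
Let $\Gamma$ be a countably infinite simple locally finite group that has an
ergodic AD-measure other than $\delta_{\{e\}}$ and $\delta_\Gamma$.

{\rm1.} If $\Gamma$ has a faithful finitary representation over some field, then
$\Gamma$ is isomorphic to $S^-(\N)$ or to one of the groups $G^-$ over a finite
field.

{\rm2.} If $\Gamma$ is the union of a chain of finite simple groups, then it is the
union of a chain of finite alternating groups, or is isomorphic to one of the
groups $G^-$ over a finite field.
\end{theorem}

\subsection{PROOFS}

\begin{proof}[Proof of Theorem \ref{classical}]
Let $H$ be a random subgroup of $G$ with $G^-$-invariant distribution, such that
$H\ne\{e\}$ almost surely. Put $U=[V,H]$. By (\ref{rad}), $U\not\subset R$. By
Lemma~\ref{additive}, $U$ is almost surely dense and of finite index. The main
point is to prove that, almost surely,
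\begin{equation}\label{sandwich}
G^-(U)\subset H\subset G(U).
\end{equation}
The second inclusion holds by definition. We prove the first in steps a)--d) for
the types with a form, and in step e) for type L.

For a singular vector $u$, put
$$A_u=\{z\in u^\perp:E(u,z,c)\in H\text{ for some }c\}.$$
By (\ref{rel}), this is an additive group containing $Ku$, and
$A_{gu}(gHg^{-1})=gA_u(H)$. Call $u$ \emph{active} if $A_u\not\subset Ku+R$.

\smallskip
a) \emph{Almost surely, for every finite-dimensional regular $X$, every active
$u\in X^\perp$ and every $h\in H\cap G(X)$, we have $[V,h]\subset A_u$.}

There are countably many pairs $(X,u)$, so we may fix one. Since $X^\perp$ is
regular, it contains a singular $u'$ with $b(u,u')\ne0$. The subspace
$W=\{u,u'\}^\perp$ is regular and contains $X+R$, and $u^\perp=Ku\oplus W$. The
group $G^-(W)$ fixes $u$, so the distribution of $A_u\cap W$ is
$G^-(W)$-invariant. If $u$ is active, then $A_u\cap W\not\subset R$. By
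Lemma~\ref{additive}, applied to $W$, the group $A_u\cap W$ is then almost surely
dense in $W$.

An element $h\in H\cap G(X)$ fixes $u$, preserves $W$ and normalizes $H$. So it
preserves $A_u\cap W$. Lemma~\ref{dense} now gives
$$[V,h]=(h-1)X\subset(h-1)W\subset A_u.$$

b) \emph{Almost surely there is an active vector.}

The absence of active vectors is an invariant event. Suppose it has positive
probability, and condition on it. Choose $g\ne e$ with $\Prob(g\in H)>0$, and a
singular $w$ with $z=g^{-1}w-w\ne0$. By (\ref{rad}), $z\notin R$. Take a
finite-dimensional regular $X$ containing $w$ and $[V,g]$, and an
infinite-dimensional totally singular $T\subset X^\perp$. Put $a_t=E(t,w,0)$ for
$t\in T$.

The infinitely many events $\{a_tga_t^{-1}\in H\}$ have the same positive
probability. Hence two of them, with indices $t\ne t'$, occur together with positive
probability. Conjugate by $a_t^{-1}$ and put $u=t'-t$. With positive probability,
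$H$ contains both $g$ and $a_uga_u^{-1}$. Since $gu=u$, it then contains
$$g^{-1}a_uga_u^{-1}=E(u,g^{-1}w,0)\,E(u,-w,0)=E(u,z,c)$$
for some $c$. But $z\in X\setminus R$, whereas $Ku+R\subset X^\perp$. So $u$ is
active, a contradiction.

\smallskip
c) \emph{Almost surely, for every finite-dimensional $X$, the space $X^\perp$
contains two nonorthogonal active vectors.}

By b) and Lemma~\ref{additive}, the active vectors generate a dense additive group.
No singular vector is orthogonal to a dense group, so $V$ contains a nonorthogonal
active pair. Let $\beta(Y)$ be the probability that a subspace $Y$ contains such a
pair. If $Y$ is finite-dimensional, then (F2) gives
$\beta(X^\perp)\ge\beta(sY)=\beta(Y)$. As $Y$ exhausts $V$, we have
$\beta(Y)\to1$.

\smallskip
d) \emph{The first inclusion in {\rm(\ref{sandwich})}.}

Fix $H$ for which $U$ is dense and the conclusions of a) and c) hold. Let $v\in U$
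be singular and let $z_0\in U\cap v^\perp$. We must show that every $E(v,z_0,c)$
lies in $H$. Take a finite-dimensional regular $Y\subset U$ containing $v$ and
$z_0$. Choose $h_1,\dots,h_r\in H$ and a finite-dimensional regular $X$ with
$$Y\subset[V,h_1]+\dots+[V,h_r]\subset X.$$
By c), there are nonorthogonal active vectors $u,u'\in X^\perp$. By a),
$Y\subset A_u\cap A_{u'}$. Put $Z=Y+Ku+Ku'$. For singular $x\in Z$, let $P_x$ be
the group of all $E(x,z,c)$ with $z\in Z\cap x^\perp$.

We claim that $P_u\subset H$. We know that $Z\cap u^\perp=Y+Ku\subset A_u$. In
types O and O$'$ this suffices, because $z$ determines $c$. In types Sp and U we
also need all the elements $E(u,0,c)$. By (\ref{rel}), $H$ contains the commutators
$$E\bigl(u,0,\eps(b(z',z)-b(z,z'))\bigr),\qquad z,z'\in Y.$$
Here $\lambda=b(z',z)$ takes every value in $K$, so the last argument is
$-2\lambda$ in type Sp and $\lambda-\bar\lambda$ in type U. In both cases it takes
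every allowed value. This proves the claim. In the same way $P_{u'}\subset H$.

Choose $y\in Y$ with $b(v,y)=\eps$. By (\ref{eichler}),
$$E\bigl(u,\,b(u',u)^{-1}v,\,0\bigr)u'=u'+v,\qquad E(u',y,c)(u'+v)=v.$$
The composition $h$ of these two transformations lies in $H$, preserves $Z$, and
sends $u'$ to $v$. Hence $P_v=hP_{u'}h^{-1}\subset H$, as required.

\smallskip
e) \emph{Type {\rm L}.}

Here $U_*=[V_*,H]$ is also dense and of finite index. For nonzero $v\in V$ and
$f\in V_*$ put
$$A_v=\{\eta\in v^\perp:\tau(v,\eta)\in H\},\qquad
A_f=\{y\in f^\perp:\tau(y,f)\in H\}.$$
Call $v$ or $f$ \emph{active} if the corresponding additive group is nonzero. Say
that it lies \emph{beyond $n$} if its first $n$ coordinates vanish.

Let $v$ lie beyond $n$, and choose $f'$ beyond $n$ with $f'(v)=1$. The pair
$(f'^\perp,v^\perp)$ is of type L. Its group fixes $v$ and contains $GL_n(K)$. As in
a), Lemmas~\ref{additive} and~\ref{dense} show that almost surely, if $v$ is active,
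then $[V_*,h]\subset A_v$ for all $h\in H\cap GL_n(K)$. Symmetrically,
$[V,h]\subset A_f$ for these $h$ if $f$ is active and lies beyond $n$.

Repeat b) with $g\in GL_n(K)$, $T=\langle e_i:i>n\rangle$ and $a_t=\tau(t,f)$,
where $f$ is one of the first $n$ coordinate functionals and $f\circ g\ne f$. The
commutator is $\tau(u,f\circ g-f)\ne e$. So almost surely $H$ contains a nontrivial
transvection, and hence has an active vector and an active functional. The active
vectors generate a dense group, so there are active $v,f$ with $f(v)\ne0$. Even
permutation matrices move any finite set of coordinates beyond $n$. As in c), such a
pair therefore exists beyond every $n$.

Let $y\in U$ and $\eta\in U_*$ satisfy $\eta(y)=0$. Choose $n$ such that
$y\in[V,H\cap GL_n(K)]$ and $\eta\in[V_*,H\cap GL_n(K)]$. Take active $v,f$ beyond
$n$ with $f(v)\ne0$. Then $H$ contains $\tau(y,f)$ and $\tau(v,f(v)^{-1}\eta)$,
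whose commutator is $\tau(y,\eta)$. This proves (\ref{sandwich}) with $(U,U_*)$ in
place of $U$.

\smallskip
f) \emph{The measures.}

If $K$ is infinite, a subspace of finite index is the whole space. So
$H\supset G^-$, and $H$ is normal in $G$. This proves part 3.

Let $K$ be finite. By (\ref{sandwich}), $H=H_{U,D}$ with $D=\theta(H)$, and $U$
belongs to some Grassmannian $\U$. The pair $(\U,D)$ is a conjugation invariant of
$H$ with countably many values. By Lemma~\ref{haar}, given this pair, $U$ has the
Haar distribution. Hence every $G^-$-invariant probability measure on $L(G)$ is a
countable convex combination of $\delta_{\{e\}}$ and the $\nu_{\U,D}$. These measures
are $G$-invariant and are carried by disjoint $G$-invariant sets. So each of them is
ergodic for $G^-$, and the ergodic AD-measures of $\Gamma$ are those among them that
are carried by $L(\Gamma)$. This gives the stated conditions on $D$.

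Next, $[V,G^-(U)]=U$ for every $U\in\U$. In type L this and the dual equality are
clear. In the other types, let $u\in U$ be singular. Choose $z\in U\cap u^\perp$
outside $Ku+R$, and $x\in u^\perp$ with $b(x,z)\ne0$. Then $(E(u,z,c)-1)x$ is a
nonzero multiple of $u$, and the singular vectors span $U$.

Thus any group between $G^-(U)$ and $G(U)$ determines $U$. The Haar measure on $\U$
has no atoms when a codimension is positive, because only finitely many maps $F$ have
a given kernel. Part 1 follows.

Finally, let $G^-(U)\subset H\subset\Gamma\cap G(U)$. The normalizer of $H$ preserves
$U$, so it lies in $G(U)$ by Lemma~\ref{dense}. Since $G(U)/G^-(U)$ is abelian,
\begin{equation}\label{norm}
N(H)=\Gamma\cap G(U).
\end{equation}
This applies to $N(H)$ as well, so $N(N(H))=N(H)$. Also $N(H_{U,D})$ determines $U$
and hence, for fixed $D$, the group $H_{U,D}$. So the adjoint action is totally
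nonfree. The TNF criterion is read off from (\ref{norm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
1. For almost every $(\iota,\xi)$, the infinite orbits of $H=H(\iota,\xi)$ are the
sets $B_i$, $i\in I$. The set $\iota[k]$ is the union of all finite orbits if
$\alpha_0=0$, and of the finite orbits with more than one point if $\alpha_0>0$. So it
is a function of $H$, and each of its values is taken on a set of measure $k!$. Hence
$m_{\alpha,k,D}$ is $\sigma$-finite, and it is finite exactly for $k=0$.

The construction commutes with $S^\N$, which gives invariance and (iii)$\Rightarrow$(i).
Ergodicity follows from the Hewitt--Savage law and the transitivity of $S_\N$ on the
injections $\iota$. If some $\alpha_i=1$, the measure is carried by one conjugacy
class. Otherwise, for each $\iota$, the set $B_1$ has a continuous distribution. As
$B_1$ is one of the countably many orbits of $H$, the measure is continuous.

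A finite permutation normalizing $H$ preserves each infinite orbit, and also $\iota[k]$
and $B_0$. So $N(H)$ is the product of $S^+(B_0)$ and the group defined by the
normalizer of $D$ in $S_k\times\Sigma$. This gives the TNF criterion.

\smallskip
2. An open set is a countable union of sets $\{H:H\cap S_n=H_0\}$, and such a set is
$S_{>n}$-invariant. So (ii) holds if an open set has finite positive measure.

Assume (i). The unitary representation of the Polish group $S^\N$ in the separable
space $L^2(m)$ is Borel, hence continuous. So, for a unit vector $\phi$ and large $n$,
the pointwise stabilizer of $[n]$ moves $\phi$ by at most $1/2$. The vector $\phi_0$ of
least norm in the closed convex hull of this orbit is nonzero and fixed by $S_{>n}$. For
small $c>0$, the set $\{|\phi_0|>c\}$, changed on a null set, satisfies (ii).

It remains to prove (ii)$\Rightarrow$(iii). Let $\nu$ be the normalized restriction of
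$m$ to the set in (ii), and let $H$ have distribution $\nu$.

\smallskip
a) \emph{Almost surely, every orbit $B\not\subset[n]$ of $H$ with more than one point is
infinite, and $S^-(B)\subset H$.}

Fix $h\in S_\N$ and $j>n$ with $hj\ne j$. Put $J=\{j\}\cup\{l>n:hl=l\}$. For $l\in J$
put $h_l=(j\ l)h(j\ l)$, with $h_j=h$. Then $\pi h_l\pi^{-1}=h_{\pi l}$ for
$\pi\in S^+(J)$. So $\{l\in J:h_l\in H\}$ is an exchangeable random subset of $J$. By de
Finetti's theorem, it is almost surely empty or infinite. Therefore, almost surely, if
$h\in H$, then for infinitely many $l$ the group $H$ contains
$$hh_l^{-1}=(hj\ \ l)(j\ \ l),$$
which is a $3$-cycle with support $\{j,hj,l\}$.

This holds for all pairs $(h,j)$ simultaneously. Taking $j\in B\setminus[n]$, we see that
$B$ is infinite and is the union of the supports of some $3$-cycles of $H$, all of which
move $j$. Such $3$-cycles generate $S^-(B)$.

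\smallskip
b) \emph{The parameters.}

The orbits of $H$ induce an exchangeable partition of $\N\setminus[n]$. By a), its
one-point blocks are the fixed points of $H$ outside $[n]$. By Kingman's theorem
\cite{K}, almost surely the infinite orbits have positive densities
$\alpha_1\ge\alpha_2\ge\dots$, and the fixed points have density
$\alpha_0=1-\sum_{i\ge1}\alpha_i$. If $\alpha_0=0$, all fixed points lie in $[n]$.

Enumerate by $\iota$ the points of the finite orbits, omitting the fixed points if
$\alpha_0>0$. Label the infinite orbits in order of decreasing density, and give the
omitted points the label $0$. By a), $H=H(\iota,\xi)$ for some parameters
$(\alpha,k,D)$, where $\iota[k]\subset[n]$ and $\xi$ has frequencies $\alpha$.

A subgroup $H(\iota,\xi)$ in which $\xi$ has frequencies $\alpha$ determines $\alpha$ and
$k$. It determines $D$ up to the group $C$ of relabellings, which is the product of $S_k$
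and the group of permutations of $I$ preserving $\alpha$. The group $C$ is compact,
because each positive value occurs finitely often in $\alpha$. So its orbits on
$L(S_k\times\Sigma)$ form a standard Borel space. The triple consisting of $\alpha$, $k$
and the orbit of $D$ does not change under conjugation by $S_\N$. By the ergodicity of
$m$, one triple $(\alpha,k,D)$ serves for almost all $H$.

\smallskip
c) \emph{The measure.}

With these parameters fixed, the pairs $(\iota,\xi)$ with frequencies $\alpha$ that give
$H$ form one orbit of the stabilizer $C_D$ of $D$ in $C$. Choose one of them by the Haar
measure of the compact group $C_D$. This procedure commutes with conjugation. So the
distribution $\tilde\nu$ of $(\iota,\xi)$ is $S_{>n}$-invariant, and
$\iota[k]\subset[n]$ almost surely.

Condition on $\iota$ and on the restriction of $\xi$ to $[n]\setminus\iota[k]$. There are
countably many such conditions, each of positive $\mu_{\alpha,k}$-measure. The sequence
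$(\xi_j)_{j>n}$ remains exchangeable and has frequencies $\alpha$. By de Finetti's
theorem, it is a Bernoulli sequence with distribution $\alpha$. Hence
$\tilde\nu\ll\mu_{\alpha,k}$ and $\nu\ll m'=m_{\alpha,k,D}$.

Thus $m$ and $m'$ are not mutually singular. The density $dm/d(m+m')$ is invariant, so it
is constant almost everywhere for each of the two ergodic measures. The two constants
coincide because the measures are not singular. Hence $m$ is proportional to $m'$.
\end{proof}

For the last theorem we need the classification of finite simple groups and three further
known results. For a finite group $M$ and $g\in M$, let $\rho_M(g)$ be the maximum of
$|\chi(g)|/\chi(1)$ over the nontrivial irreducible characters of $M$.

\begin{itemize}
\item[(A)] (Hall \cite{H}.) A simple locally finite group with a faithful finitary
representation is linear in finite dimension, or an infinite alternating group, or an
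infinite-dimensional finitary symplectic, special unitary, orthogonal or special
transvection group over a subfield of some $\overline{\mathbb F}_p$. The countable groups
of the last four kinds are our groups $G^-$. The infinite groups of the first kind are of
Lie type over infinite locally finite fields (Belyaev, Borovik, Hartley--Shute, Thomas;
see \cite{HS,H}).
\item[(B)] (Gluck \cite{Gl}.) There is an absolute constant $c_0$ such that
$\rho_M(g)\le c_0q^{-1/2}$ for every simple group $M$ of Lie type over $\mathbb F_q$ and
every $g\ne e$.
\item[(C)] (Larsen--Shalev--Tiep \cite[Theorem 1.2.1]{LST}.) Let $M$ be a simple classical
group over $\mathbb F_q$, with natural projective representation $M\to PGL(V_M)$ over
$\overline{\mathbb F}_q$. Let $\ell_M(g)$ be the least rank of $\hat g-1$ over all lifts
$\hat g\in GL(V_M)$ of $g$. Then $\rho_M(g)\le q^{-\sqrt{\ell_M(g)}/481}$.
\end{itemize}

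\begin{proof}[Proof of Theorem \ref{simple}]
Let $H$ be distributed by the given measure. Then $H\ne\Gamma$ almost surely, so $H$ has
infinite index. Choose $g\ne e$ with $\Prob(g\in H)>0$.

Let $\Gamma=\bigcup\Gamma_n$ be any chain of finite subgroups, and put
$H_n=H\cap\Gamma_n$. For large $n$, by invariance, $\Prob(g\in H)$ is the expected
proportion of points of $\Gamma_n/H_n$ fixed by $g$. The permutation character contains
the trivial character once, so
$$\Prob(g\in H)\le\Ex\,[\Gamma_n:H_n]^{-1}+\rho_{\Gamma_n}(g).$$
The first term on the right tends to zero. Hence
\begin{equation}\label{liminf}
\liminf_n\rho_{\Gamma_n}(g)>0 .
\end{equation}

1. A simple group of Lie type over an infinite locally finite field is a union of finite
simple groups of Lie type over fields of growing order. This is excluded by (B) and
(\ref{liminf}). The groups $G^-$ over infinite fields are excluded by
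Theorem~\ref{classical}. Now apply (A).

2. Let the $\Gamma_n$ be simple. If infinitely many of them are alternating, we are done.
Otherwise we may assume that each $\Gamma_n$ is of Lie type over some $\mathbb F_{q_n}$.
By (B) and (\ref{liminf}), the $q_n$ are bounded. So for large $n$ the groups $\Gamma_n$
are classical, and the dimensions of their natural modules $V_n$ tend to infinity.

By (C), the sequence $\ell_{\Gamma_n}(g)$ is bounded. Each function $\ell_{\Gamma_n}$ is
subadditive and invariant under conjugation and inversion. So the elements $x$ with
bounded $\ell_{\Gamma_n}(x)$ form a nontrivial normal subgroup, which must be $\Gamma$.

We finish with an ultraproduct argument of the kind used in \cite{H}. Let
$\pi_n(x)\in GL(V_n)$ be a lift of $x$ with $\rk(\pi_n(x)-1)=\ell_{\Gamma_n}(x)$. For
fixed $x,y$, the operator $\pi_n(x)\pi_n(y)\pi_n(xy)^{-1}$ is a scalar that differs from
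$1$ by an operator of bounded rank. So it equals $1$ for large $n$. Thus the $\pi_n$ define
a representation of $\Gamma$ in a nonprincipal ultraproduct of the spaces $V_n$. It is
finitary because the ranks are bounded, and faithful because $\pi_n(x)\ne1$ for $x\ne e$.
Part 1 now applies.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a countably infinite simple locally finite finitary linear group. Its
ergodic AD-measures other than $\delta_{\{e\}}$ and $\delta_\Gamma$ are continuous, and
they are as follows (the field in the second to fourth rows is finite):
\begin{center}\rm
\begin{tabular}{l|l}
$\Gamma$ & parameters\\ \hline
$S^-(\N)$ & all $\alpha_i<1$, $k=0$, $D\subset\{\sigma\in\Sigma:\prod\sigma_i=1\}$\\
$G^-$ of type L & $\U_{d,d_*}$ with $d+d_*\ge1$\\
$G^-$ of type Sp, U, O & $\U_d$ with $d\ge1$\\
$G^-$ of type O$'$ & $\U_d$, $(\U'_d,\{\pm1\})$, $(\U'_d,1)$ with $d\ge1$\\
any other group & none
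\end{tabular}
\end{center}
\end{corollary}

Only the first row needs a comment. Any finite permutation acts on $S_n$ by conjugation
in the same way as some even permutation. So the probability measures on $L(S^-(\N))$
invariant under $S^-(\N)$ and under $S_\N$ are the same, and Theorem~\ref{symmetric}
applies.

\begin{corollary}
Let $K$ be finite and $G^-\subset\Gamma\subset G$. Up to isomorphism, the ergodic totally
nonfree actions of $\Gamma$ on probability spaces are exactly its actions on the
Grassmannians with Haar measure. They are pairwise nonisomorphic.
\end{corollary}

Indeed, by Lemma~\ref{dense} the stabilizer of $U$ is $\Gamma\cap G(U)$. This group
determines $U$, and by Theorem~\ref{classical} the distributions of these groups are
exactly the ergodic TNF measures.

\subsection{REMARKS AND THE FIXED POINT FORMULA}

\begin{statement}
Let $|K|=q$. Put $r=d$ for $\U=\U_d$ or $\U'_d$, and $r=d+d_*$ for $\U=\U_{d,d_*}$. Then
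$$\nu_{\U,D}\{H:gHg^{-1}=H\}=q^{-r\,\rk(g-1)}\qquad(g\in G).$$
\end{statement}

\begin{proof}
By (\ref{norm}), the event in question is that $F$ vanishes on $[V,g]$. By (\ref{rad}),
the restriction of $F$ to $[V,g]$ is uniformly distributed, whatever the condition on
$F|_R$. In type L there is a second, independent condition on $[V_*,g]$, a space of the
same dimension.
\end{proof}

\textbf{1. Characteristic two.} The actions of the symplectic group on $\U_d$ and $\U'_d$
are nonisomorphic totally nonfree actions with the same fixed point function. For the
measure with parameters $(\U'_d,1)$ we get
$$\Prob(g\in H)=\tfrac12\,q^{-d\,\rk(g-1)}+\tfrac12\,(-q^{-d})^{\rk(g-1)}.$$
The second function is positive definite, being the average over $U$ of the character
$\theta$ of $G(U)$ extended by zero. So an ergodic random subgroup of a simple classical
group can have a decomposable character, which does not happen for
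$SL_\infty(\mathbb F_q)$ \cite{AL}. The sign here plays the part of the sign in Thoma's
formula.

\smallskip
\textbf{2. Infinite measures.} Unlike the finite AD-measures of $S_\N$, the infinite ones
need not be RTNF. For example, take $\alpha_0=0$, $k=4$ and
$D=\langle(1\,2)\rangle\times\Sigma$. The first two normalizers of $\langle(1\,2)\rangle$
in $S_4$ have orders $4$ and $8$. We have not classified the infinite AD-measures of the
classical groups.

\end{document}
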